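\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\kma}{k\mbox{-}\max}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pb}{\overline{\Phi}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{pr}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Anti-concentration of order statistics of Gaussian vectors
with dependent coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian vector in $\R^n$ with unit variances and
arbitrary correlations. We show that for all $k\leq n/2$, $t\in\R$ and $\eps>0$,
$$
\PP\big\{t<\kma_{i\leq n}|X_i|\leq t+\eps\big\}\leq C\eps\sqrt{k\ln(en/k)},
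$$
where ``$\kma$'' stands for the $k$-th largest element and $C$ is a universal
constant. Independent coordinates attain this order for every $n$ and $k$.
The case $k=1$ is due to Nazarov and to Chernozhukov, Chetverikov and Kato,
while the bound of Kozbur for general $k$ is linear in $k$. We also obtain a
dimension-free lower bound for the variance of an order statistic, and an
improved inequality for the maximum in its lower tail.
\end{abstract}

\section{Introduction}

This note concerns the following anti-concentration problem. Given real
numbers $a_1,\dots,a_n$ and $k\leq n$, write $\kma_{i\leq n}a_i$ for the $k$-th
largest of them. Let $X=(X_1,\dots,X_n)$ be a centered Gaussian vector whose
coordinates have variance one and may be correlated in any way, and put
$$
M_k(X):=\kma_{i\leq n}|X_i| .
$$

{\it What is the largest probability with which $M_k(X)$ can fall in an
interval of length $\eps$? In particular, can correlations make it much more
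concentrated than it is for independent coordinates?}

\smallskip

The question comes from high-dimensional statistics. Suppose that $n$
two-sided tests are performed, and that we wish to control the probability of
making $k$ or more false rejections (see \cite{RW}). If the statistics are
approximately Gaussian, the natural critical value is a quantile of $M_k(X)$.
In practice this quantile is known only up to an error $\eps$, caused by the
Gaussian approximation or by the bootstrap. To see what this error does to the
level of the test, one has to bound the concentration function
$$
Q(Z,\eps):=\sup_{t\in\R}\PP\{t<Z\leq t+\eps\}
$$
of $Z=M_k(X)$, uniformly over the unknown correlations.

For $k=1$ the answer is known. Nazarov's argument \cite{N} (see also
\cite{KOS}) and the work of Chernozhukov, Chetverikov and Kato \cite{CCK2} give
$Q(M_1(X),\eps)\leq C\eps\sqrt{\ln(en)}$. This inequality is a basic tool in
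the high-dimensional central limit theorem \cite{CCK1}. For general $k$,
Kozbur \cite{K} proved that
\begin{equation}\label{kozbur}
Q\big(\kma_{i\leq n}X_i,\eps\big)\leq 2\eps k\,\big(1+\E\max_{i\leq n}|X_i|\big).
\end{equation}
Applied to the vector $(X,-X)$, this gives
$Q(M_k(X),\eps)\leq C\eps k\sqrt{\ln (en)}$. For independent coordinates,
however, the true order is $\eps\sqrt{k\ln(en/k)}$. To our knowledge, no bound
with a smaller power of $k$ was available for general correlations. We close
this gap for all $k\leq n/2$.

\begin{theo}\label{main}
Let $1\leq k\leq n/2$ and $\sigma>0$. Let $X$ be a centered Gaussian vector in
$\R^n$ with $\Var X_i\geq\sigma^2$ for all $i\leq n$. Then for every $\eps>0$,
$$
Q\big(M_k(X),\eps\big)\leq \frac{C\eps}{\sigma}\,\sqrt{k\ln(en/k)},
$$
where $C>0$ is a universal constant.
\end{theo}

The covariance matrix may be singular, and the variances need not be bounded
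from above. The theorem can be read as a comparison between dependent and
independent coordinates.

\begin{cor}\label{compar}
Let $1\leq k\leq n/2$. Let $X$ be a centered Gaussian vector in $\R^n$ with unit
variances, and let $\xi$ have independent standard Gaussian coordinates. Then
for every $\eps>0$,
$$
Q\big(M_k(X),\eps\big)\leq C\,Q\big(M_k(\xi),\eps\big)
\quad\mbox{ and }\quad
\Var M_k(\xi)\leq C\,\Var M_k(X).
$$
\end{cor}

For the variance we also have an estimate that does not involve $n$. For
maxima, an inequality of this type appears in \cite{DEZ}.

\begin{theo}\label{variance}
Under the assumptions of Theorem~\ref{main},
$$
\Var M_k(X)\geq \frac{c\,\sigma^4}{k\,\big(\E M_k(X)\big)^2},
$$
where $c>0$ is a universal constant.
\end{theo}

Among recent related works we mention \cite{V}, on the density of a Gaussian
maximum when some variances are small, \cite{CCKK}, on Gaussian approximation
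over rectangles, and \cite{SF}, on the bootstrap for the $k$-th largest
coordinate. What makes $k>1$ different is that the set
$\{x:M_k(x)\leq t\}$ is not convex.

\smallskip

The proof of Theorem~\ref{main} has two parts. The first adapts the method by
which Litvak and Tikhomirov \cite{LT} compared sums of order statistics of
dependent and independent variables. They control an order statistic of
dependent variables by the first moment of a counting function, after setting
aside the indices that are counted with large probability. They combine this
with a partition of the indices into $k$ blocks of balanced weight, which goes
back to \cite{GLSW} and replaces order statistics by the extremes of the
blocks. We apply these two steps to the probabilities that $|X_i|>t$
{\it conditioned on} $M_k(X)\leq t$. This gives $O(k)$ exceptional indices and
$O(k)$ blocks, such that the maximum of each block is often below $t$. The
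Gaussian correlation inequality then yields a convex set, of measure
exponentially small in $k$ only, on which {\it all} coordinates are below some
$s<t$ (Proposition~\ref{core}).

In the second part we move the set $\{M_k\leq t\}$ slightly towards this convex
set. This lowers $M_k$, and by Ehrhard's inequality the rate at which measure
is lost is the {\it square root} of the above exponent
(Lemma~\ref{push}). This is where $\sqrt k$ comes from. Ehrhard's inequality is
a familiar tool for the distribution of convex functions (see e.g.\
\cite{PV}). Here it matters that only one of the two sets has to be convex.

One more ingredient is needed when $\PP\{M_k(X)\leq t\}$ is small. We show that
the {\it square root} of the distribution function of a Gaussian maximum is
Lipschitz away from zero, with the constant of Nazarov's inequality
(Proposition~\ref{sqrtlip}).

Section~\ref{prelim} contains notation and the Gaussian inequalities that we
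use. Section~\ref{known} recalls some known estimates, whose proofs are deferred
to Section~\ref{aux}. The new bound for maxima is proved in
Section~\ref{maxima}, and the bounds for order statistics in
Section~\ref{orderstat}. The results stated above are derived in
Section~\ref{proofs}. In Section~\ref{signed} we treat order statistics
without absolute values, show that the assumptions cannot be dropped, and say
what remains open.

\section{Notation and preliminaries}\label{prelim}

The letters $C,c,C_0,\dots$ denote positive universal constants, and $C,c$ may
change from line to line. We write $\varphi$ and $\Phi$ for the standard
Gaussian density and distribution function, and $\Pb:=1-\Phi$. The standard
Gaussian measure on a Euclidean space $E$ is denoted by $\gamma_E$, or by
$\gamma$ when $E$ is the whole space. If $E=\{0\}$, it is the unit point mass.

A Gaussian vector is called {\it non-degenerate} if its covariance matrix is
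invertible. A centered non-degenerate vector in $\R^n$ can be written as
\begin{equation}\label{repr}
X_i=\la u_i,G\ra,\qquad i\leq n,
\end{equation}
where $G$ is a standard Gaussian vector in $\R^n$ and $u_1,\dots,u_n$ are
linearly independent. The distribution function of $M_k(X)$ is then smooth on
$(0,\infty)$, being a linear combination of probabilities of boxes, and it takes
values in $(0,1)$ there. The same is true for $\kma_{i\leq n}X_i$.

It is enough to prove our results for non-degenerate vectors. Indeed, replace
$X$ by $X+\eta\xi$, where $\xi$ is an independent standard Gaussian vector, and
let $\eta\to0$. The lower bound on the variances is preserved, and the order
statistics converge almost surely and in $L_2$. Their limits have no atoms,
because no $X_i$ has one. Hence the distribution functions converge at every
point.

We will use the following property of order statistics. For any
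$a,b\in\R^n$,
\begin{equation}\label{triangle}
\kma_{i\leq n}(a_i+b_i)\leq \kma_{i\leq n}a_i+\max_{i\leq n}|b_i|,
\qquad M_k(a+b)\leq M_k(a)+\max_{i\leq n}|b_i|.
\end{equation}

The next inequality was proved by Ehrhard \cite{E} for two convex sets, by
Lata{\l}a \cite{La} in the form below, and by Borell \cite{Bo} without any
convexity.

\begin{theo}[\cite{La}]\label{ehrhard}
Let $A\subset\R^d$ be closed and $B\subset\R^d$ be closed and convex, with
$0<\gamma(A)<1$ and $\gamma(B)\geq\Phi(-b)$ for some $b\in\R$. Then for every
$\theta\in(0,1)$,
$$
\gamma\big((1-\theta)A+\theta B\big)\geq
\Phi\big((1-\theta)\Phi^{-1}(\gamma(A))-\theta b\big).
$$
\end{theo}

The conclusion is clearly also true if $\gamma(A)\in\{0,1\}$, with
$\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=+\infty$.

\begin{theo}[Royen \cite{R}, see also \cite{LM}]\label{gci}
If $D_1,\dots,D_m\subset\R^d$ are closed, convex and symmetric about the origin,
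then $\gamma(D_1\cap\dots\cap D_m)\geq\gamma(D_1)\cdots\gamma(D_m)$.
\end{theo}

If $D$ is such a set and $V$ is a subspace, the function
$v\mapsto\gamma_{V^\perp}\{w:v+w\in D\}$ is even on $V$, and it is log-concave
by Pr\'ekopa's theorem. So it is maximal at $0$, and
\begin{equation}\label{section}
\gamma_{V^\perp}(D\cap V^\perp)\geq\gamma(D).
\end{equation}

We finish with two elementary lemmas, which are proved in Section~\ref{aux}.
The first is a variant of the partition lemma of \cite{GLSW,LT}.

\begin{lem}\label{partition}
Let $1\leq k\leq n$ and let $w_1,\dots,w_n\geq0$ satisfy
$\sum_{i\leq n}w_i\leq k-1$. Put $H:=\{i\leq n:w_i>1/4\}$. Then $|H|\leq4k$, and
the remaining indices can be split into non-empty sets $A_1,\dots,A_m$, where
$0\leq m\leq5k$, such that
$$
|A_j|\leq\lceil n/k\rceil\quad\mbox{ and }\quad\sum_{i\in A_j}w_i\leq\frac12
\qquad\mbox{for all }j\leq m.
$$
\end{lem}

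\begin{lem}\label{tails}
{\rm (i)} Let $I(p):=\varphi(\Phi^{-1}(p))$, with $I(0)=I(1)=0$. Then $I$ is
concave on $[0,1]$ and $I(p)\leq p\sqrt{2\ln(1/p)}$ for $0<p\leq 1$.

{\rm (ii)} Let $Z$ be a standard Gaussian vector in a space of dimension $r$, and
let $\Omega$ be an event of probability $p>0$. Then
$\E\,(r-|Z|^2)\chi_\Omega\leq2p\sqrt{r\ln(1/p)}$.
\end{lem}

\section{Known bounds for order statistics}\label{known}

We record three estimates here and prove them in Section~\ref{aux}. The first
is the pointwise form of the inequality for maxima from \cite{N,CCK2}.

\begin{lem}\label{nazarov}
Let $Y$ be a non-degenerate centered Gaussian vector with variances at least
one, and let $F$ be the distribution function of $\max_i|Y_i|$. Then
$F'(s)\leq1+s$ for all $s>0$.
\end{lem}

The second is the first moment bound for dependent variables, as used in
\cite{LT}.

\begin{lem}\label{smallball}
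Let $k\leq n/2$ and let $X$ be a centered Gaussian vector in $\R^n$ with
variances at least one. Then $\PP\{M_k(X)\leq t\}\leq2t$ for all $t>0$.
\end{lem}

The third describes the independent case and shows that Theorem~\ref{main} is
optimal.

\begin{lem}\label{iid}
Let $k\leq n/2$ and let $\xi$ be a standard Gaussian vector in $\R^n$. Then for
every $\eps>0$,
$$
Q\big(M_k(\xi),\eps\big)\geq c\min\big\{1,\eps\sqrt{k\ln(en/k)}\big\}
\quad\mbox{ and }\quad
\Var M_k(\xi)\leq\frac{C}{k\ln(en/k)}.
$$
\end{lem}

\section{A new bound for maxima}\label{maxima}

Lemma~\ref{nazarov} does not improve when $F(s)$ is small. The next statement
does, since it says that $F'\leq C\sqrt{F\ln(2N)}$.

\begin{pr}\label{sqrtlip}
Let $Y$ be a non-degenerate centered Gaussian vector in $\R^N$ with variances at
least one, and let $F$ be the distribution function of $\max_{i\leq N}|Y_i|$.
Then $\sqrt F$ is Lipschitz on $[1/2,\infty)$ with constant $C\sqrt{\ln(2N)}$.
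\end{pr}

We derive it from an upper bound on $F''$. Higher derivatives of Gaussian
probabilities of rectangles have been estimated before, for instance in
\cite{FK} in terms of the smallest eigenvalue of the covariance matrix. The
one-sided bound below does not depend on that eigenvalue. Its proof carries
Nazarov's argument over from facets to faces of codimension two.

\begin{proof}
Write $Y_i=\sigma_i\la v_i,G\ra$, where $\sigma_i\geq1$ and $v_1,\dots,v_N$ are
linearly independent unit vectors in $\R^N$. Let the indices $a,b$ run over
$\{\pm1,\dots,\pm N\}$, and put $v_{-i}:=-v_i$, $\sigma_{-i}:=\sigma_i$ and
$\rho_{ab}:=\la v_a,v_b\ra$. For a vector $h=(h_a)$ with positive entries, set
$$
P(h):=\{x\in\R^N:\la v_a,x\ra\leq h_a\mbox{ for all }a\},\qquad
\Psi(h):=\gamma(P(h)).
$$
The function $\Psi$ is the integral of a smooth density over a box, so it is
smooth. We have $F(s)=\Psi(h)$ for $h_a=s/\sigma_a$. All derivatives below are
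evaluated at this point, where $0<h_a\leq s$.

\smallskip
\noindent{\it Step 1: the derivatives.}
Let $W$ be the projection of $G$ onto $v_a^\perp$. Then
\begin{equation}\label{first}
\partial_a\Psi=\varphi(h_a)\,\pi_a,\qquad
\pi_a:=\PP\big\{\la v_b,W\ra\leq h_b-\rho_{ab}h_a\mbox{ for all }b\neq\pm a\big\}.
\end{equation}
In particular $\partial_a\partial_{-a}\Psi=0$. For $b\neq\pm a$ and
$\rho=\rho_{ab}$ we have
\begin{equation}\label{mixed}
g_{ab}:=\partial_a\partial_b\Psi=
\frac{e^{-R_{ab}/2}}{2\pi\sqrt{1-\rho^2}}\;\pi_{ab},\qquad
R_{ab}:=\frac{h_a^2+h_b^2-2\rho h_ah_b}{1-\rho^2},
\end{equation}
where $\pi_{ab}$ is the conditional probability of $\{G\in P(h)\}$ given
$\la v_a,G\ra=h_a$ and $\la v_b,G\ra=h_b$. Differentiating \eqref{first} with
respect to $h_a$ gives
$$
\partial_a^2\Psi=-h_a\,\partial_a\Psi-\sum_{b\neq\pm a}\rho_{ab}\,g_{ab}
\leq-\sum_{b\neq\pm a}\rho_{ab}\,g_{ab}.
$$
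Now $s^2F''(s)=\sum_{a,b}h_ah_b\,\partial_a\partial_b\Psi$, and
$$
2h_ah_b-\rho(h_a^2+h_b^2)=(1-\rho^2)R_{ab}-(1+\rho)(h_a-h_b)^2
\leq(1-\rho^2)R_{ab}.
$$
Therefore
\begin{equation}\label{second}
s^2F''(s)\leq\sum_{\{a,b\}}R_{ab}\,(1-\rho_{ab}^2)\,g_{ab},
\end{equation}
where the sum is over unordered pairs with $b\neq\pm a$.

\smallskip
\noindent{\it Step 2: normal cones.}
For such a pair, let $D_{ab}$ be the set of all points $y+\lambda v_a+\mu v_b$,
where $\lambda,\mu>0$ and $y$ is a point of $P(h)$ at which exactly the
constraints $a$ and $b$ hold with equality. The point of $P(h)$ nearest to
$y+\lambda v_a+\mu v_b$ is $y$. Hence the sets $D_{ab}$ are pairwise disjoint.

Let $y_0$ be the point in the span of $v_a,v_b$ with $\la v_a,y_0\ra=h_a$ and
$\la v_b,y_0\ra=h_b$. Then $|y_0|^2=R_{ab}$. The set $D_{ab}$ is the product of
the planar cone $\{y_0+\lambda v_a+\mu v_b:\lambda,\mu>0\}$ and of a set of
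Gaussian measure $\pi_{ab}$ in the orthogonal complement of this plane. The area
element of the cone is $\sqrt{1-\rho_{ab}^2}\,d\lambda\,d\mu$, so by
\eqref{mixed},
$$
\gamma(D_{ab})=(1-\rho_{ab}^2)\,g_{ab}\int_0^\infty\!\!\int_0^\infty
\exp\Big(-\lambda h_a-\mu h_b-\tfrac12|\lambda v_a+\mu v_b|^2\Big)\,d\lambda\,d\mu .
$$
For $\lambda,\mu\leq1/(1+s)$ the integrand is at least $e^{-2}$. Since
$\sum\gamma(D_{ab})\leq1$, we get
\begin{equation}\label{cones}
\sum_{\{a,b\}}(1-\rho_{ab}^2)\,g_{ab}\leq e^2(1+s)^2.
\end{equation}

\smallskip
\noindent{\it Step 3: conclusion.}
By \eqref{cones}, the pairs with $R_{ab}\leq8\ln(2N)$ contribute at most
$8e^2(1+s)^2\ln(2N)$ to \eqref{second}. By \eqref{mixed}, any other pair
contributes at most
$$
R_{ab}\,e^{-R_{ab}/2}\leq2e^{-R_{ab}/4}\leq2(2N)^{-2},
$$
and there are at most $(2N)^2/2$ pairs. It follows that
$$
F''(s)\leq K:=C_0\ln(2N)\qquad\mbox{for all }s\geq1/4,
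$$
where we may assume that $K\geq16$. Let $s\geq1/2$ and put
$\tau:=\sqrt{F(s)/K}\leq1/4$. By Taylor's formula,
$$
0\leq F(s-\tau)\leq F(s)-\tau F'(s)+K\tau^2/2 .
$$
Thus $F'(s)\leq\frac32\sqrt{KF(s)}$, and so $0\leq(\sqrt F)'(s)\leq\sqrt K$.
\end{proof}

\section{Bounds for order statistics}\label{orderstat}

We first construct the convex set described in the introduction.

\begin{pr}\label{core}
Let $X$ be a non-degenerate vector of the form \eqref{repr} with variances at
least one. Let $1\leq k\leq n$, $t\geq1$ and $p:=\PP\{M_k(X)\leq t\}$. Then there
are a number $s\in(0,t)$, a subspace $V\subset\R^n$ of dimension at most $4k$,
and a closed convex set $B\subset V^\perp$ such that
\begin{itemize}
\item[{\rm (i)}] $\max_{i\leq n}|\la u_i,y\ra|\leq s$ for every $y\in B$;
\item[{\rm (ii)}] $\gamma_{V^\perp}(B)\geq(p/8)^{5k}$;
\item[{\rm (iii)}] $t-s\geq c\max\big\{p/t,\ \sqrt{p/\ln(en/k)}\big\}$.
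\end{itemize}
\end{pr}

\begin{proof}
Let $\Omega:=\{M_k(X)\leq t\}$ and $w_i:=\PP\{|X_i|>t\mid\Omega\}$. On $\Omega$,
at most $k-1$ of the numbers $|X_i|$ exceed $t$. Taking the conditional
expectation of this count gives $\sum_{i\leq n}w_i\leq k-1$. Let $H$ and
$A_1,\dots,A_m$ be given by Lemma~\ref{partition}, and let $F_j$ be the
distribution function of $\max_{i\in A_j}|X_i|$. By the union bound for the
conditional probability,
$$
F_j(t)\geq p\,\Big(1-\sum_{i\in A_j}w_i\Big)\geq\frac p2,\qquad j\leq m.
$$

We now lower the level. For $\delta_1:=p/(8t)$, Lemma~\ref{nazarov} gives
$$
F_j(t-\delta_1)\geq p/2-(1+t)\delta_1\geq p/4.
$$
Since $|A_j|\leq2n/k$, Proposition~\ref{sqrtlip} shows that every $\sqrt{F_j}$ is
Lipschitz on $[1/2,\infty)$ with constant $\Lambda:=C_1\sqrt{\ln(en/k)}$, where
we take $C_1\geq2$. So for $\delta_2:=\sqrt p/(4\Lambda)$,
$$
F_j(t-\delta_2)\geq\big(\sqrt{p/2}-\sqrt p/4\big)^2\geq p/8 .
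$$
Here we used that $\delta_1,\delta_2\leq1/8$ and $t\geq1$. Put
$s:=t-\max\{\delta_1,\delta_2\}$. Then (iii) holds, and $F_j(s)\geq p/8$ for all
$j\leq m$.

Let $D:=\{x\in\R^n:|\la u_i,x\ra|\leq s\mbox{ for all }i\notin H\}$. By
Theorem~\ref{gci},
$$
\gamma(D)\geq\prod_{j\leq m}F_j(s)\geq(p/8)^{5k}.
$$
Let $V$ be the span of $\{u_i:i\in H\}$ and $B:=D\cap V^\perp$. Then (ii) follows
from \eqref{section}. Finally, (i) holds for $i\notin H$ by the definition of
$D$, and for $i\in H$ because $\la u_i,y\ra=0$ on $V^\perp$.
\end{proof}

The next lemma turns such a set into a bound for the density. The function $M$
is not assumed to be convex.

\begin{lem}\label{push}
Let $V\subset\R^n$ be a subspace of dimension $r$, and let $B\subset V^\perp$ be
a closed convex set with $\gamma_{V^\perp}(B)\geq e^{-L}$. Let $s\in\R$, and let
$M:\R^n\to\R$ be a continuous function such that
\begin{equation}\label{star}
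M\big((1-\theta)x+\theta y\big)\leq(1-\theta)M(x)+\theta s
\qquad\mbox{for }x\in\R^n,\ y\in B,\ \theta\in(0,1).
\end{equation}
Assume that the distribution function $F$ of $M(G)$ is differentiable at a point
$t>s$, and that $p:=F(t)>0$. Then
$$
(t-s)\,F'(t)\leq p\,\Big(1+2\big(\sqrt L+\sqrt r\,\big)\sqrt{\ln(1/p)}\Big).
$$
\end{lem}

\begin{proof}
Put $b:=\sqrt{2L}$, so that $\Phi(-b)\leq e^{-L}$. For $v\in V$ define
$$
A_v:=\{w\in V^\perp:M(v+w)\leq t\},\quad q(v):=\gamma_{V^\perp}(A_v),\quad
\psi(v):=\Phi^{-1}(q(v)).
$$
Then $\int q\,d\gamma_V=p$. Fix $\theta\in(0,1/2]$. By \eqref{star},
$$
M\big((1-\theta)v+w\big)\leq t-\theta(t-s)\qquad
\mbox{for all }w\in(1-\theta)A_v+\theta B .
$$
We apply Theorem~\ref{ehrhard} in $V^\perp$ and integrate over the points
$(1-\theta)v$ of $V$. This gives $F(t-\theta(t-s))\geq J(\theta)$, where
$$
J(\theta):=\frac{(1-\theta)^r}{(2\pi)^{r/2}}\int_V
\Phi\big((1-\theta)\psi(v)-\theta b\big)\,e^{-(1-\theta)^2|v|^2/2}\,dv .
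$$
(If $r=0$, the integral is the value at $v=0$.) Since $J(0)=p=F(t)$, we conclude
that $(t-s)F'(t)\leq-J'(0)$, provided that the right derivative $J'(0)$ exists.

We may differentiate under the integral sign. Indeed, if $\psi(v)$ is infinite,
the first factor of the integrand does not depend on $\theta$. Otherwise
$z:=(1-\theta)\psi(v)-\theta b$ satisfies $\partial_\theta z=-(z+b)/(1-\theta)$,
so $|\partial_\theta\Phi(z)|\leq C(1+b)$. The derivative of the second factor is
at most $|v|^2e^{-|v|^2/8}$. Thus
$$
-J'(0)=\int_V\varphi(\psi)\,(\psi+b)\,d\gamma_V+\int_Vq(v)\,(r-|v|^2)\,d\gamma_V(v),
$$
where the first integrand is zero when $\psi$ is infinite.

We have $z\varphi(z)\leq\Phi(z)$ for all $z$: the left side is negative for
$z<0$, and it is always smaller than $1/2$. Hence, by Jensen's inequality and
Lemma~\ref{tails}(i), the first integral is at most
$$
p+b\int_VI(q)\,d\gamma_V\leq p+b\,I(p)\leq p+2p\sqrt{L\ln(1/p)}.
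$$
The second integral equals $\E\,(r-|Z|^2)\chi_{\{M(G)\leq t\}}$, where $Z$ is
the projection of $G$ onto $V$. By Lemma~\ref{tails}(ii) it is at most
$2p\sqrt{r\ln(1/p)}$.
\end{proof}

Together, the last two statements give a pointwise estimate, valid for all $k$.

\begin{theo}\label{pointwise}
Let $X$ be a non-degenerate centered Gaussian vector in $\R^n$ with variances at
least one, and let $1\leq k\leq n$. Denote by $f$ the density of $M_k(X)$. Then
for every $t\geq1$, with $p:=\PP\{M_k(X)\leq t\}$,
\begin{equation}\label{twobounds}
f(t)\leq C\sqrt k\,\ln(e/p)\,\min\Big\{t,\ \sqrt{p\ln(en/k)}\Big\}.
\end{equation}
In particular, $f(t)\leq C_2\sqrt{k\ln(en/k)}$ for every $t\geq1$.
\end{theo}

\begin{proof}
Write $X$ in the form \eqref{repr} and take $s$, $V$ and $B$ from
Proposition~\ref{core}. By \eqref{triangle} and part (i) of the proposition, the
function $M(x):=\kma_{i\leq n}|\la u_i,x\ra|$ satisfies \eqref{star}.
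Lemma~\ref{push}, with $r\leq4k$ and $L=5k\ln(8/p)$, yields
$$
(t-s)f(t)\leq C\sqrt k\;p\ln(e/p).
$$
Now \eqref{twobounds} follows from part (iii). The last assertion holds because
$\sqrt p\,\ln(e/p)$ is bounded on $(0,1]$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

By scaling we assume that $\sigma=1$. As explained in Section~\ref{prelim}, we
may also assume that $X$ is non-degenerate and given by \eqref{repr}. Let $f$ be
the density of $M_k(X)$.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $S:=C_2\sqrt{k\ln(en/k)}$. We show that for all $k\leq n$ and $t>0$,
\begin{equation}\label{allk}
f(t)\leq\frac{\sqrt e\;n}{n-k+1}\;S .
\end{equation}
For $k\leq n/2$ the right side is at most $2\sqrt e\,S$, and the theorem follows
by integration. The idea is to use the counting function once more, in order to
pass to a Gaussian measure for which Theorem~\ref{pointwise} applies at the
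level $t$, however small $t$ is.

Fix $t>0$. If $M_k(X)\leq t$, then at least $n-k+1$ coordinates satisfy
$|X_i|\leq t$. So on this event,
\begin{equation}\label{count}
1\leq\frac{\sqrt e}{n-k+1}\sum_{i=1}^ne^{-X_i^2/(2t^2)}.
\end{equation}
Let $\sigma_i^2:=\Var X_i\geq1$ and
$$
z_i:=\E\,e^{-X_i^2/(2t^2)}=\frac{t}{\sqrt{t^2+\sigma_i^2}}\,.
$$
Let $\PP_i$ be the probability measure with density $z_i^{-1}e^{-X_i^2/(2t^2)}$
with respect to $\PP$, and let $f_i$ be the density of $M_k(X)$ under $\PP_i$.
We multiply \eqref{count} by the indicator of $\{t-\eps<M_k(X)\leq t\}$, take
expectations, divide by $\eps$ and let $\eps\to0$. The result is
\begin{equation}\label{mixture}
f(t)\leq\frac{\sqrt e}{n-k+1}\sum_{i=1}^nz_i\,f_i(t).
\end{equation}

Under $\PP_i$ the vector $G$ is centered Gaussian, with variance $z_i^2<1$ in the
direction of $u_i$ and with identity covariance on $u_i^\perp$. Consequently
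$X/z_i$ is a non-degenerate centered Gaussian vector under $\PP_i$, and all its
variances are at least one. The density of $M_k(X/z_i)$ at the point $t/z_i$
equals $z_if_i(t)$, and
$$
t/z_i=\sqrt{t^2+\sigma_i^2}\geq1 .
$$
Theorem~\ref{pointwise} therefore gives $z_if_i(t)\leq S$. Inserting this in
\eqref{mixture}, we obtain \eqref{allk}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{compar}]
The first inequality follows from Theorem~\ref{main}, the trivial bound
$Q\leq1$, and Lemma~\ref{iid}. For the second, Chebyshev's inequality gives
$Q\big(Z,4\sqrt{\Var Z}\big)\geq3/4$ for $Z=M_k(X)$. By Theorem~\ref{main} this
forces $\Var Z\geq c/(k\ln(en/k))$, and we apply Lemma~\ref{iid} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{variance}]
Let $t_1<t_2$ be the quantiles of $Z:=M_k(X)$ of orders $1/4$ and $1/2$. By
Lemma~\ref{smallball} we have $t_1\geq1/8$, and by Markov's inequality
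$t_2\leq2\E Z$. For $t\in[t_1,t_2]$ we apply \eqref{twobounds} to the vector $8X$
at the level $8t\geq1$. Since $p\geq1/4$, we get $f(t)\leq C\sqrt k\,t$. Hence
$$
\frac14=\int_{t_1}^{t_2}f(t)\,dt\leq C\sqrt k\,(t_2-t_1)\,\E Z .
$$
If $Z'$ is an independent copy of $Z$, then
$$
\Var Z=\tfrac12\,\E(Z-Z')^2\geq(t_2-t_1)^2\,\PP\{Z\leq t_1\}\,\PP\{Z'\geq t_2\}
=\frac{(t_2-t_1)^2}{8}.
$$
The two inequalities together give the result.
\end{proof}

\section{Signed order statistics and the role of the assumptions}\label{signed}

Theorem~\ref{main} fails if the absolute values are removed. Let $n=2k$ and
$X=(g_1,-g_1,\dots,g_k,-g_k)$, where the $g_i$ are independent standard Gaussian
variables. Then $\kma_{i\leq n}X_i=\min_{i\leq k}|g_i|$, and the density of this
variable near zero is of order $k$. Thus the power of $k$ in \eqref{kozbur}
cannot be lowered if all intervals are allowed. It can be lowered at the upper
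quantiles, which are the ones that serve as critical values.

\begin{pr}\label{onesided}
Under the assumptions of Theorem~\ref{main}, put $T:=\kma_{i\leq n}X_i$. Let
$t\geq\sigma$ satisfy $\PP\{T\leq t\}>2/3$. Then for every $\eps>0$,
$$
\PP\{t<T\leq t+\eps\}\leq\frac{C\eps\sqrt k}{\sigma}\,
\min\Big\{\frac{t+\eps}{\sigma},\ \sqrt{\ln(en/k)}\Big\}.
$$
\end{pr}

\begin{proof}
As before, we assume that $\sigma=1$ and that $X$ is non-degenerate. Let
$t'\in[t,t+\eps]$. By symmetry, with probability at least $1/3$ both
$\kma_{i\leq n}X_i$ and $\kma_{i\leq n}(-X_i)$ are at most $t'$. In that case at
most $2k-2$ of the numbers $|X_i|$ exceed $t'$. Hence
$\PP\{M_{2k-1}(X)\leq t'\}\geq1/3$.

Apply Proposition~\ref{core} with $2k-1$ and $t'$ in place of $k$ and $t$. It
gives $s$, $V$ and $B$ with
$$
\dim V\leq8k,\quad\gamma_{V^\perp}(B)\geq e^{-Ck},\quad
\frac1{t'-s}\leq C\min\big\{t',\sqrt{\ln(en/k)}\big\}.
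$$
By \eqref{triangle}, the function $M(x):=\kma_{i\leq n}\la u_i,x\ra$ satisfies
\eqref{star}. So Lemma~\ref{push} bounds the density of $T$ at $t'$ by
$C\sqrt k/(t'-s)$. It remains to integrate over $t'$.
\end{proof}

\begin{rem}
The vector must be centered. Let $g$ be a standard Gaussian variable, and
consider the $2k$ coordinates $1\pm(g-j/k)$, $1\leq j\leq k$. If $0\leq g\leq1$,
they are all non-negative, and the $k$-th largest equals
$1+\min_{j\leq k}|g-j/k|\in[1,1+1/k]$. So $M_k$ lies in an interval of length
$1/k$ with probability at least $1/3$.
\end{rem}

\begin{rem}
The comparison of expectations in \cite{LT} needs only Gaussian marginals.
Theorem~\ref{main} needs a jointly Gaussian vector. Define $x(u)$ by
$2\Pb(x(u))=u$. Let $U$ be uniform on $(0,1)$, let $\kappa$ be a uniform random
permutation of $\{1,\dots,n\}$, and let $r$ be a random sign, all independent.
Each of the variables $X_i:=r\,x((\kappa(i)-1+U)/n)$ is standard Gaussian.
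However, $M_k(X)=x((k-1+U)/n)$ has density $2n\varphi(t)$ on its range. By
\eqref{hazard} below, this density reaches the order $k\sqrt{\ln(en/k)}$.
\end{rem}

\begin{rem}
Two questions are not answered here. First, \eqref{allk} has the optimal order
whenever $k/n$ is bounded away from $1$, but not for the smallest coordinates.
For $j=n-k+1\leq n/2$ it gives $Cn^{3/2}/j$, whereas independent coordinates give
the order $n/\sqrt j$. Second, we do not know whether the factor $\ln(e/p)$ can
be removed from the dimension-free bound $f(t)\leq C\sqrt k\,t\ln(e/p)$ contained
in \eqref{twobounds}.
\end{rem}

\section{Proofs of auxiliary results}\label{aux}

Here we prove the lemmas stated in Sections~\ref{prelim} and~\ref{known}.

\begin{proof}[Proof of Lemma~\ref{partition}]
The bound on $|H|$ is clear. List the indices outside $H$ and add them one at a
time to a current block. Close the block, and start a new one, as soon as its
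weight exceeds $1/4$ or its cardinality reaches $\lceil n/k\rceil$. Each index
has weight at most $1/4$, so each block has weight at most $1/2$. At most
$4(k-1)$ blocks are closed for the first reason and at most $k$ for the second.
At most one block is left unclosed. Hence $m\leq5k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{tails}]
Suppose that a random variable $\zeta$ satisfies
$\E e^{\lambda\zeta}\leq e^{\beta\lambda^2}$ for all $\lambda>0$, and let
$\PP(\Omega)=p$. By Jensen's inequality,
$\lambda\,\E(\zeta\mid\Omega)\leq\beta\lambda^2+\ln(1/p)$. Optimizing in
$\lambda$ gives
$$
\E\,\zeta\chi_\Omega\leq2p\sqrt{\beta\ln(1/p)}.
$$
For (i), let $\zeta$ be standard Gaussian, $\beta=1/2$ and
$\Omega=\{\zeta\geq-\Phi^{-1}(p)\}$. Then $\E\,\zeta\chi_\Omega=I(p)$. Concavity
follows from $I''=-1/I$. For (ii), take $\zeta=r-|Z|^2$ and note that
$\E e^{\lambda\zeta}=e^{\lambda r}(1+2\lambda)^{-r/2}\leq e^{r\lambda^2}$.
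\end{proof}

\begin{proof}[Proof of Lemma~\ref{nazarov}]
We keep the notation from the proof of Proposition~\ref{sqrtlip}. Let $D_a$
consist of the points $y+\lambda v_a$, where $\lambda>0$ and $y$ is a point of
$P(h)$ at which only the constraint $a$ holds with equality. These sets are
pairwise disjoint, since $y$ is the point of $P(h)$ nearest to $y+\lambda v_a$.
Moreover $\gamma(D_a)=\Pb(h_a)\pi_a$. We use \eqref{first}, the bounds
$\sigma_a\geq1$ and $h_a\leq s$, and the standard estimate
$\varphi(z)\leq(1+z)\Pb(z)$ for $z\geq0$. They give
$$
F'(s)=\sum_a\frac{\varphi(h_a)\pi_a}{\sigma_a}\leq(1+s)\sum_a\gamma(D_a)\leq1+s .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{smallball}]
The expected number of indices with $|X_i|\leq t$ is at most $nt$. If
$M_k(X)\leq t$, this number is at least $n-k+1\geq n/2$. Apply Markov's
inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{iid}]
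Put $u(t):=2\Pb(t)$. The density of $M_k(\xi)$ is
$$
f(t)=2n\varphi(t)\binom{n-1}{k-1}u(t)^{k-1}(1-u(t))^{n-k},\qquad t>0.
$$
The functions $\varphi$, $u$ and $1-u$ are log-concave on $(0,\infty)$, and so is
$f$.

Choose $t$ with $u(t)=k/n$. Since $\Pb(t)\geq ce^{-t^2}$, we have
$\ln(en/k)\leq C(1+t)^2$. Since $\varphi(t)\geq c(1+t)\Pb(t)$, it follows that
\begin{equation}\label{hazard}
2n\varphi(t)=\frac{k\,\varphi(t)}{\Pb(t)}\geq ck\sqrt{\ln(en/k)}.
\end{equation}
The remaining factor in $f(t)$ is the mass at $k-1$ of the binomial distribution
with parameters $n-1$ and $k/n$. This distribution has variance at most $k$, and
$k-1$ is a mode. By Chebyshev's inequality the mass is at least $c/\sqrt k$.
Thus $\sup f\geq c\sqrt{k\ln(en/k)}$.

A random variable with a log-concave density $f$ has variance at most
$(\sup f)^{-2}$ (see \cite{BC}). This proves the bound for the variance. By
Chebyshev's inequality again, some interval of length $C/\sqrt{k\ln(en/k)}$ has
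probability at least $3/4$. Covering it by intervals of length $\eps$, we get
the bound for $Q$.
\end{proof}

\end{document}
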